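\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Diff}{\operatorname{Diff}^1(M)}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}

\title{Generic shadowing implies hyperbolicity\\ away from isolated periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if a $C^1$-generic diffeomorphism of a closed manifold has
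shadowing property, then each of its chain classes is either hyperbolic or a
Hausdorff limit of periodic orbits without homoclinic trajectories.
Consequently, such a diffeomorphism is $\Omega$-stable if and only if it has
finitely many orbits of this kind.
\end{abstract}

\section{Introduction}

Structurally stable diffeomorphisms have shadowing property, and the converse
is false. The converse becomes true if shadowing is required to persist under
$C^1$-small perturbations (Sakai \cite{Sak}), to be Lipschitz (Pilyugin and
Tikhomirov \cite{PT}), or, in class $C^2$, to be H\"older with exponent greater
than $1/2$ (Tikhomirov \cite{Tikh}).

The main open problem here, recalled in \cite{PT}, is the conjecture of Abdenur
and D\'iaz \cite{AD}: for a $C^1$-generic diffeomorphism, shadowing alone should
force hyperbolicity. They proved this for tame diffeomorphisms, that is, those
with finitely many chain classes. Isolated homoclinic classes were treated in
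\cite{Lee}. A related conjecture of Bonatti and D\'iaz says that a generic
diffeomorphism is hyperbolic or has a robust heterodimensional cycle; it was
proved for tame diffeomorphisms in \cite{BD}.

On surfaces, both conjectures are tied to Ma\~n\'e's dichotomy \cite{Mane}: a
generic diffeomorphism is hyperbolic or has infinitely many sinks or sources.
Shinohara \cite{Shi} has recently announced that the second case does not occur.
In higher dimensions, F.~Yang and J.~Yang \cite{YY} have announced density of
hyperbolicity away from homoclinic tangencies and heterodimensional cycles.
Their authors describe these proofs as not yet fully checked, and we do not use
them.

We prove a counterpart of Ma\~n\'e's dichotomy for diffeomorphisms with
shadowing, in any dimension and with homoclinic tangencies allowed. Sinks and
sources are replaced by \emph{isolated periodic orbits}, that is, hyperbolic
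periodic orbits which are chain classes by themselves. We show that any
nonhyperbolic chain class is a limit of such orbits. Thus, in the results of
\cite{AD} and \cite{BD}, it is enough to assume finiteness of the chain classes
that consist of a single periodic orbit. No assumption on the number of
nontrivial homoclinic classes or of aperiodic classes is needed.

The idea is to split a nonhyperbolic periodic orbit so that one of the new
orbits attracts only a very short central segment. A homoclinic trajectory of
this orbit must then pass close to its strong stable manifold. Hayashi's
connecting lemma \cite{Hay2} makes the intersection exact, and a theorem of
\cite{BD} produces a robust cycle. Passing from a strong homoclinic
intersection to a robust cycle is the method of Bonatti and D\'iaz, and the
observation that shadowing excludes such cycles is due to Abdenur and D\'iaz.

This note falls short of proving the Abdenur--D\'iaz conjecture. We do not
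exclude diffeomorphisms with infinitely many isolated periodic orbits. In
addition, our conclusion is $\Omega$-stability; we do not address the strong
transversality condition, which is needed for structural stability.

\section{Main result}

Let $M$ be an $m$-dimensional closed smooth manifold with Riemannian metric
$\dist$, and let $\Diff$ be the space of its diffeomorphisms with the $C^1$
topology. By $B(r,x)$ we denote the ball of radius $r$ centered at $x$.

A sequence $\{x_k\}$ is a \emph{$d$-pseudotrajectory} of $f\in\Diff$ if
$\dist(x_{k+1},f(x_k))<d$ for all $k$. The diffeomorphism $f$ has
\emph{shadowing property} if for any $\ep>0$ there is $d>0$ such that to any
$d$-pseudotrajectory $\{x_k,\,k\in\Z\}$ there corresponds a point $x$ with
$$
\dist(x_k,f^k(x))<\ep,\quad k\in\Z.
$$

A point is \emph{chain recurrent} if it lies on a periodic $d$-pseudotrajectory
for every $d>0$. Two such points are in the same \emph{chain class} if they lie
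on a common periodic $d$-pseudotrajectory for every $d>0$. Chain classes are
compact and invariant, and the pseudotrajectories joining points of a class can
be taken inside that class. Recall that $f$ is $\Omega$-stable if and only if
its chain recurrent set is hyperbolic or, equivalently, $f$ satisfies Axiom~A
and has no cycles.

The \emph{index} of a transitive hyperbolic set is the dimension of its stable
bundle. We say that $f$ has a \emph{robust cycle} if there are transitive
hyperbolic sets $\Lambda$ and $\Sigma$ of different indices whose continuations
satisfy
$$
W^u(\Lambda_g)\cap W^s(\Sigma_g)\neq\emptyset,\qquad
W^u(\Sigma_g)\cap W^s(\Lambda_g)\neq\emptyset
$$
for all $g$ close to $f$. Such diffeomorphisms form an open set $\CC$.

A periodic orbit is \emph{isolated} if it is hyperbolic and coincides with its
chain class. For a periodic orbit $O$, let $\chi(O)$ be the smallest absolute
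value of its Lyapunov exponents.

\begin{theorem}\label{thm1}
There is a residual set $\RR\subset\Diff$ such that if $f\in\RR$ has shadowing
property and $C$ is a chain class of $f$, then one of the following holds:
\begin{itemize}
\item[(1)] $C$ is hyperbolic;
\item[(2)] $C$ is the Hausdorff limit of isolated periodic orbits $O_n$ with
$\chi(O_n)\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
For $f\in\RR$, a periodic orbit is isolated exactly when it has no homoclinic
trajectory (see Proposition \ref{gen} below).
\end{remark}

\begin{corollary}\label{cor}
If $f\in\RR$ has shadowing property, the following statements are equivalent:
\begin{itemize}
\item[(1)] $f$ has finitely many isolated periodic orbits;
\item[(2)] the Lyapunov exponents of the isolated periodic orbits of $f$ are
bounded away from zero;
\item[(3)] $f$ is $\Omega$-stable.
\end{itemize}
\end{corollary}

\begin{proof}[Proof of the corollary]
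Clearly, $(3)\Rightarrow(1)\Rightarrow(2)$. If (2) holds, then every chain
class is hyperbolic by Theorem \ref{thm1}. A hyperbolic chain class is open in
the chain recurrent set. By compactness, there are finitely many classes, so
the chain recurrent set is hyperbolic.
\end{proof}

Without the shadowing assumption, the same method gives a trichotomy.

\begin{theorem}\label{thm2}
Any $f\in\RR$ is $\Omega$-stable, or has a robust cycle, or has infinitely many
isolated periodic orbits.
\end{theorem}

The proofs rely on five known results. We also use Franks' lemma \cite{Fr}: a
small change of the differential along a periodic orbit is realized by a
$C^1$-small perturbation that agrees with the original map on the orbit. The
new map can be taken linear, in exponential charts, near the orbit.

\begin{proposition}\label{gen}
There is a residual set $\RR_0\subset\Diff$ such that any $f\in\RR_0$ has the
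following properties.
\begin{itemize}
\item[(a)] {\rm[Kupka--Smale]} All periodic orbits are hyperbolic, and their
stable and unstable manifolds are transverse.
\item[(b)] {\rm[Bonatti--Crovisier, \cite{BC}]} The chain class of a periodic
orbit is its homoclinic class, that is, the closure of the set of transverse
intersections of its stable and unstable manifolds.
\item[(c)] {\rm[Ma\~n\'e, \cite{Mane}; see \cite{ABC}]} For any ergodic measure
$\mu$ there are periodic orbits that converge to the support of $\mu$ in the
Hausdorff topology and whose invariant probability measures converge weakly to
$\mu$.
\end{itemize}
\end{proposition}

\begin{proposition}[Bonatti--D\'iaz, \cite{BD}]\label{bd}
Let $O$ be a periodic orbit of $g$ such that $1$ is a simple eigenvalue of the
differential at the period and no other eigenvalue has modulus $1$. If the
strong stable and strong unstable manifolds of $O$ meet outside $O$, then
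$g\in\overline{\CC}$.
\end{proposition}

The next statement is the uniform version of Hayashi's connecting lemma.

\begin{proposition}[Wen, \cite{Wen}]\label{conn}
Let $\VV$ be a neighborhood of $g$, and let $y$ be a nonperiodic point of $g$.
There exist $\rho>1$, $\delta_0>0$, a natural number $L$, and a neighborhood
$\VV_1$ of $g$ with the following property. Let $h\in\VV_1$,
$0<\delta\leq\delta_0$, and
$$
\Delta=\bigcup_{i=1}^{L}h^{-i}(B(\delta,y)).
$$
Assume that $x,x'\notin\Delta$ and that the forward $h$-trajectory of $x$ and
the backward $h$-trajectory of $x'$ both meet $B(\delta/\rho,y)$. Then there is
$h'\in\VV$, equal to $h$ outside $\Delta$, such that $x'$ lies on the forward
$h'$-trajectory of $x$.
\end{proposition}

\begin{proposition}[Ma\~n\'e, {\cite[Lemma II.3]{Mane}}, combined with
\cite{Fr}]\label{mane}
Let $\mathcal{P}$ be a family of periodic orbits of $f$. Assume that $f$ has a
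neighborhood $\VV$ such that each $O\in\mathcal{P}$ is hyperbolic for every
$g\in\VV$ that agrees with $f$ on $O$. Then there exist $K>0$, $\lam\in(0,1)$,
and a natural number $N$ such that, for any $O\in\mathcal{P}$ of period
$\pi\geq N$, any $x\in O$, and $k=[\pi/N]$,
\begin{equation}\label{dom}
\|Df^N|_{E^s(x)}\|\,\|Df^{-N}|_{E^u(f^N(x))}\|\leq\lam,
\end{equation}
\begin{equation}\label{prod}
\prod_{j=0}^{k-1}\|Df^N|_{E^s(f^{jN}(x))}\|\leq K\lam^k,\qquad
\prod_{j=0}^{k-1}\|Df^{-N}|_{E^u(f^{-jN}(x))}\|\leq K\lam^k.
\end{equation}
\end{proposition}

\begin{proposition}[Aoki, \cite{Aoki}; Hayashi, \cite{Hay1}]\label{star}
If all periodic orbits of all diffeomorphisms in a neighborhood of $f$ are
hyperbolic, then $f$ is $\Omega$-stable.
\end{proposition}

We deduce both theorems from the following three lemmas. The last of them is
the main one.

\begin{lemma}\label{lem1}
If $f\in\RR_0$ has shadowing property, then $f\notin\CC$.
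\end{lemma}

\begin{lemma}\label{lem2}
Let $f\in\RR_0$ have shadowing property, let $C$ be a nonhyperbolic chain class
of $f$, and let $\WW$ be a neighborhood of $C$ in the Hausdorff topology. Then
$f$ is a limit of diffeomorphisms that have a nonhyperbolic periodic orbit
belonging to $\WW$.
\end{lemma}

\begin{lemma}\label{lem3}
Assume that $g\notin\overline{\CC}$ has a nonhyperbolic periodic orbit $O$.
Then, for any $\ep>0$, $g$ is a limit of diffeomorphisms that have an isolated
periodic orbit $O'$ with $\chi(O')<\ep$ at Hausdorff distance less than $\ep$
from $O$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Fix a countable base of the Hausdorff topology on the space of nonempty compact
subsets of $M$, and include the whole space in it. For an element $\WW$ of this
base and a natural number $n$, let $\GG(\WW,n)$ be the set of diffeomorphisms
having an isolated periodic orbit $O\in\WW$ with $\chi(O)<1/n$.

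The set $\GG(\WW,n)$ is open. Indeed, let $O$ be an isolated periodic orbit of
$f$. It has a neighborhood $U$ in which, for all $g$ close to $f$, the
continuation $O_g$ is the only nonempty invariant set. Since the chain relation
is closed with respect to the points and the diffeomorphism, the chain class of
$O_g$ lies in $U$ if $g$ is close enough to $f$. Hence $O_g$ is isolated.

The boundary of an open set is nowhere dense. Thus, removing from $\RR_0$ the
boundaries of $\CC$ and of all the sets $\GG(\WW,n)$, we get a residual set
$\RR$.

Let $f\in\RR$ have shadowing property, and let $C$ be a nonhyperbolic chain
class. By Lemma \ref{lem1} and the choice of $\RR$,
$f\notin\overline{\CC}$. Take an element $\WW$ of the base containing $C$ and
any $n$. Lemmas \ref{lem2} and \ref{lem3} show that $f$ is in the closure of
$\GG(\WW,n)$, so that $f\in\GG(\WW,n)$. This proves Theorem \ref{thm1}.

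Now let $f\in\RR$ be neither $\Omega$-stable nor in $\CC$. Again
$f\notin\overline{\CC}$. Let $\WW$ be the whole space. By Proposition
\ref{star} and Lemma \ref{lem3}, $f$ is in the closure of $\GG(\WW,n)$, and
hence in $\GG(\WW,n)$, for every $n$. Since $\chi(O)>0$ for each isolated
periodic orbit $O$, there are infinitely many such orbits. This proves Theorem
\ref{thm2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem1}]
We follow \cite{AD}. A transitive hyperbolic set lies in the chain class of a
periodic orbit of the same index. Thus, if $f\in\CC$, some chain class contains
periodic orbits $P$ and $Q$ of indices $i>j$.

For any $d>0$ there is a $d$-pseudotrajectory that follows $P$ for all large
negative times and $Q$ for all large positive times. A trajectory that shadows
it closely enough lies in $W^u(P)\cap W^s(Q)$. The dimensions of these
manifolds add up to $(m-i)+j<m$, contrary to Proposition \ref{gen}(a).
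\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Let $\MM$ be the convex set of invariant probability measures on $C$. For a
periodic orbit $O$, denote its invariant probability measure by $\mu_O$.

First we show that for any $\nu\in\MM$ there are periodic orbits $O_n$ of $f$
such that
\begin{equation}\label{appr}
O_n\to C,\qquad \mu_{O_n}\to\nu.
\end{equation}
Fix $\ep>0$ and take $d<\ep$ given by shadowing property. Approximate $\nu$ by
a finite convex combination of ergodic measures. Take long segments of typical
trajectories of these measures, with lengths in the corresponding proportions,
and one finite $d$-pseudotrajectory that is $\ep$-dense in $C$. Join them
cyclically by $d$-pseudotrajectories in $C$ of bounded length. We obtain a
periodic $d$-pseudotrajectory $X\subset C$ that is $\ep$-dense in $C$ and whose
empirical measure is as close to $\nu$ as we wish.

Let $Y$ be the closure of a trajectory that $\ep$-shadows $X$. Every trajectory
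in $Y$ stays within distance $\ep$ of a shift of $X$. Hence any ergodic measure
on $Y$ has support within Hausdorff distance $2\ep$ of $C$, and it is close to
$\nu$ if $\ep$ is small. Now (\ref{appr}) follows from Proposition
\ref{gen}(c).

Suppose that the lemma fails. Then Proposition \ref{mane} applies to the family
of all periodic orbits of $f$ that belong to $\WW$; let $K,\lam,N$ be its
constants. The class $C$ is not a periodic orbit, since it is not hyperbolic.
A Hausdorff limit of orbits of bounded period is a periodic orbit, so the
periods in (\ref{appr}) tend to infinity.

Let $I$ be the set of $i\in\{0,\dots,m\}$ such that $C$ is a Hausdorff limit of
periodic orbits of index $i$. For $i\in I$, estimate (\ref{dom}) implies that
the stable and unstable spaces of these orbits converge to a dominated
splitting
$$
T_CM=E_i\oplus F_i,\qquad \dim E_i=i.
$$
This splitting is continuous and is determined by $i$. Let $\MM_i$ be the set
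of $\nu\in\MM$ for which
\begin{equation}\label{int}
\int\log\|Df^N|_{E_i}\|\,d\nu\leq\log\lam,\qquad
\int\log\|Df^{-N}|_{F_i}\|\,d\nu\leq\log\lam;
\end{equation}
a condition concerning a zero bundle is omitted. The sets $\MM_i$ are closed.

They cover $\MM$. Indeed, given $\nu$, take orbits as in (\ref{appr}) and pass
to a subsequence of constant index $i$. Take logarithms in (\ref{prod}),
average over $x\in O_n$, divide by $k$, and let $n\to\infty$. This gives
(\ref{int}).

They are also pairwise disjoint. If $i<j$, then $E_j(x)\cap F_i(x)\neq\{0\}$
for any $x\in C$, so that
$$
\|Df^N|_{E_j(x)}\|\,\|Df^{-N}|_{F_i(f^N(x))}\|\geq1.
$$
Integrating the logarithm of this inequality against $\nu\in\MM_i\cap\MM_j$, we
would get $0\leq2\log\lam$, which is false.

Since $\MM$ is connected, $\MM=\MM_i$ for a single $i$. Thus (\ref{int}) holds
for every invariant measure on $C$. If $E_i\neq0$, it follows that the
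continuous function $a(x)=\log\|Df^N|_{E_i(x)}\|$ satisfies
$$
\sum_{t=0}^{n-1}a(f^t(x))\leq\frac{n}{2}\log\lam
$$
for all $x\in C$ and all large $n$. Split $Df^n$ into blocks of length $N$ in
each of the $N$ possible phases and average. We get
$$
\log\|Df^n|_{E_i(x)}\|\leq\frac1N\sum_{t=0}^{n-1}a(f^t(x))+\mbox{const}.
$$
Hence $E_i$ is uniformly contracted. In the same way, $F_i$ is uniformly
expanded. So $C$ is hyperbolic, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
The set $\UU=\Diff\setminus\overline{\CC}$ is open. Hence we may replace $g$ by
an arbitrarily small perturbation and $O$ by an arbitrarily close periodic
orbit.

\emph{Step 1: a normal form.}
By Franks' lemma, we may assume that $g$ is linear near $O$ and that the return
map has an eigenvalue which is a root of unity. If this eigenvalue is not $1$,
replace $O$ by the orbit of a nearby point of the corresponding invariant line
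or plane. That point is periodic, and the differential at its period has
eigenvalue $1$. One more application of Franks' lemma makes this eigenvalue
simple and moves the other ones off the unit circle.

Thus we may assume that a point $p\in O$, of period $\pi$, is the origin of
local coordinates $(s,c,u)$, with $c\in\mathbb{R}$, in which
$$
g^\pi(s,c,u)=(As,c,Bu),\qquad \|A\|<1,\quad \|B^{-1}\|<1,
$$
for suitable norms. The $s$-space or the $u$-space may be zero. Fix a box
$$
D=\{|s|\leq b,\ |c|\leq b,\ |u|\leq b\}
$$
so small that this formula holds on a neighborhood $D'$ of $D$ which is
disjoint from its first $\pi-1$ iterates.

\emph{Step 2: an orbit with a short central basin.}
Let $\varphi$ be a smooth odd function supported in $(-2,2)$ with
$\varphi'(0)=-1$ and $\varphi(1)>0$. Let $\omega$ be a smooth function supported
in $D'$ and equal to $1$ on $D$. For small $r>0$ put
$$
\theta_r(s,c,u)=\bigl(s,\;c+r^2\omega(s,c,u)\varphi(c/r),\;u\bigr),
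\qquad g_r=g\circ\theta_r.
$$
Then $g_r\to g$ in $\Diff$ as $r\to0$. On $D$ we have
$$
g_r^\pi(s,c,u)=(As,\psi_r(c),Bu),\qquad \psi_r(c)=c+r^2\varphi(c/r).
$$
The function $\psi_r$ is odd and increasing, $\psi_r'(0)=1-r$, and
$\psi_r(r)>r$. In particular, $O$ is a hyperbolic orbit of $g_r$.

Choose $h_r\in\RR_0$ so close to $g_r$ that $h_r\to g$ and the following holds.
The continuation $p_r$ of $p$ satisfies $|c(p_r)|<r$ and $p_r\to p$. The
eigenvalue $1-r$ continues to a simple real eigenvalue $\lam_r<1$ with
$\lam_r\to1$. Finally,
\begin{equation}\label{bar}
x\in D,\quad |c(x)|\geq r\quad\Longrightarrow\quad |c(h_r^\pi(x))|>r.
\end{equation}
Let $O_r$ be the orbit of $p_r$. Then $O_r\to O$ and $\chi(O_r)\to0$. Hence the
lemma follows if $O_r$ is isolated for arbitrarily small $r$.

Suppose, on the contrary, that $O_r$ is not isolated for any small $r$. Then
$O_r$ is not a sink, so the $u$-space is nonzero. By Proposition \ref{gen}(b),
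$O_r$ has a homoclinic trajectory $\Gamma_r$.

\emph{Step 3: the trajectories $\Gamma_r$ approach the strong stable manifold.}
Take $z\in\Gamma_r$ such that the points $z_n=h_r^{\pi n}(z)$ tend to $p_r$ as
$n\to+\infty$. We claim that, for small $r$, not all the points $z_n$ lie in
$D$.

Otherwise $z_n\to p_r$ also as $n\to-\infty$, since $p_r$ is the only point of
$O_r$ in $D$. The unstable space of $p_r$ is close to the $u$-space. Hence, for
large negative $n$, the nonzero vector $z_n-p_r$ lies in the cone
$$
|u|\geq\max(|s|,|c|).
$$
The box $D$ is convex, and $h_r^\pi$ is $C^1$-close on $D$ to the linear map
$g^\pi$. Therefore all subsequent vectors $z_n-p_r$ lie in this cone, and their
$u$-components grow exponentially. This is impossible in $D$, and the claim is
proved.

Consequently, there is a point $y_r\in\Gamma_r$ such that
$$
h_r^{-\pi}(y_r)\notin D,\qquad h_r^{\pi n}(y_r)\in D\quad(n\geq0),\qquad
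h_r^{\pi n}(y_r)\to p_r.
$$
By (\ref{bar}), $|c(y_r)|<r$. From now on, let $r\to0$ along a sequence for
which $y_r$ converges to a point $y\in D$. Then $c(y)=0$. The forward
$g^\pi$-trajectory of $y$ stays in $D$, so $u(y)=0$. The point $g^{-\pi}(y)$ is
not interior to $D$, so $s(y)\neq0$. Thus $y$ is a nonperiodic point of the
strong stable manifold of $p$.

Let $W^{ss}(O_r)$ be the strong stable manifold of $O_r$ that corresponds to
the stable eigenvalues other than $\lam_r$. Local strong stable manifolds
depend continuously on the diffeomorphism. Hence there are points
$y'_r\in W^{ss}(O_r)$ with $y'_r\to y$.

\emph{Step 4: a strong homoclinic trajectory.}
Fix a neighborhood $\VV$ of $g$ and a number $\eta>0$ such that the
$\eta$-neighborhood of $\VV$ is contained in $\UU$ and is $C^1$-bounded. Apply
Proposition \ref{conn} to $g$, $\VV$, and $y$. Fix $\delta\leq\delta_0$ so small
that the closures of the sets $g^{-i}(B(\delta,y))$, $0\leq i\leq L$, do not
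meet $O$.

For small $r$, we have $h_r\in\VV_1$ and $y_r,y'_r\in B(\delta/\rho,y)$, and the
closure of the set $\Delta$ defined by $h_r$ does not meet $O_r$. Let $x$ be a
backward iterate of $y_r$ whose whole backward trajectory avoids
$\overline{\Delta}$. Let $x'$ be a forward iterate of $y'_r$ whose whole forward
trajectory avoids $\overline{\Delta}$. Both points exist because these
trajectories tend to $O_r$.

Proposition \ref{conn} gives $h'\in\VV$ for which $x'$ is a forward iterate of
$x$. This diffeomorphism equals $h_r$ near $O_r$ and on the two
half-trajectories just chosen. Thus $h'$ has a trajectory
$$
\Gamma\subset\bigl(W^u(O_r)\cap W^{ss}(O_r)\bigr)\setminus O_r,
$$
and its eigenvalues at $O_r$ are those of $h_r$.

\emph{Step 5: a robust cycle.}
Fix such an $r$. After an arbitrarily small perturbation, we may assume that
$h'$ is linear near $O_r$, has the same differential on $O_r$, and still has a
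trajectory $\Gamma$ as above.

Indeed, linearize $h'$ in balls of radius $t$ around the points of $O_r$. As
$t\to0$, the resulting maps tend to $h'$ in $\Diff$, and compact parts of their
unstable and strong stable manifolds tend to those of $h'$. Fix a point of
$\Gamma$ and a ball around it whose closure contains no other point of
$\Gamma\cup O_r$. A diffeomorphism supported in this ball, and tending to the
identity as $t\to0$, restores the intersection.

Now use linear coordinates centered at $p_r$. Let $e$ be a unit eigenvector of
the return map for $\lam_r$, and let $H$ be the complementary invariant
hyperplane. It is the sum of the strong stable and unstable spaces. Let $\ell$
be the linear functional with $\ell|_H=0$ and $\ell(e)=1$. The norm of $\ell$
stays bounded as $r\to0$, since $1$ is a simple eigenvalue of $Dg^\pi(p)$.

Both ends of $\Gamma$ eventually lie in the local invariant manifolds of $O_r$,
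which are now linear. Hence, for small $t$, the trajectory $\Gamma$ meets the
ball $\{|v|\leq t\}$ only at points of $H$. Fix a smooth function $\beta$
supported in the unit ball and equal to $1$ near the origin, and put
$$
\theta(v)=v+(\lam_r^{-1}-1)\,\beta(v/t)\,\ell(v)\,e,\qquad h''=h'\circ\theta.
$$
The $C^1$-distance from $\theta$ to the identity is at most
$\mbox{const}\cdot|\lam_r^{-1}-1|$, where the constant does not depend on $r$
or on small $t$. Therefore $h''\in\UU$ if $r$ was chosen small enough.

The map $\theta$ fixes $H$ pointwise. Thus $O_r$ and $\Gamma$ are trajectories
of $h''$, and the return map is unchanged on $H$, while the eigenvalue $\lam_r$
is replaced by $1$. The two ends of $\Gamma$ lie in the strong stable and strong
unstable manifolds of $O_r$ for $h''$. By Proposition \ref{bd},
$h''\in\overline{\CC}$, which contradicts $h''\in\UU$.

This completes the proof of Lemma \ref{lem3}, and with it the proofs of both
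theorems.
\end{proof}

\end{document}
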